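\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Confdim}{Confdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[The Combinatorial Loewner Property for Coxeter groups]
{A short proof of the Combinatorial Loewner Property for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourdon and Kleiner showed that the boundary of a hyperbolic Coxeter
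group has the Combinatorial Loewner Property under two conditions on
its parabolic limit sets, one on their conformal dimensions and one on
their intersections. We give a short proof of this theorem, which
makes no use of the second condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

The Combinatorial Loewner Property (CLP) is a discrete version of the
Loewner condition of J.~Heinonen and P.~Koskela \cite{HK}. It asks that
the combinatorial modulus of the curves joining two continua be bounded
above and below, at all fine scales, in terms of their relative
distance \cite{K,BK}. M.~Bourdon and B.~Kleiner \cite{BK} found a
criterion for the boundary of a hyperbolic Coxeter group to have this
property. Their method was adapted to right-angled buildings by
A.~Clais \cite{Cl}, and a method based on flows was developed for
symmetric fractals by R.~Anttila and S.~Eriksson-Bique \cite{AE}. As far
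as we know, the original proof has remained the only one for Coxeter
groups.

That proof involves two constructions running over all scales, followed
by an analysis of the convolution inequalities they produce. We replace
each construction by an inequality between just two scales. The
resulting argument is much shorter, and it needs one hypothesis fewer.

\subsection{Statement of results}

Let $(\Gamma,S)$ be a Coxeter system with $S$ finite and $\Gamma$
hyperbolic. For $I\subset S$, write $\Gamma_I$ for the subgroup
generated by $I$. The conjugates of these subgroups are called
\emph{parabolic}, and their non-empty limit sets
$x\,\partial\Gamma_I\subset\partial\Gamma$ are the \emph{parabolic limit
sets}. Such a set is \emph{proper} if it differs from $\partial\Gamma$.
We write $\Confdim$ for the Ahlfors regular conformal dimension.

\begin{theorem}\label{main}
Let $\Gamma$ be a hyperbolic Coxeter group with connected boundary, and
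suppose that $Q=\Confdim(\partial\Gamma)$ exceeds $1$. If
$$\Confdim(\partial P)<Q$$
for all proper connected parabolic limit sets $\partial P$, then
$\partial\Gamma$ has the Combinatorial $Q$-Loewner Property.
\end{theorem}

Theorem 1.1 of \cite{BK} reaches this conclusion under the further
assumption that distinct proper connected parabolic limit sets have
totally disconnected or empty intersection. We also recover the general
form of that result, \cite[Theorem 8.6]{BK}, again without the
assumption on intersections (Corollary \ref{general}). The results of
\cite{BK} on Cannon's conjecture and on the square carpet and the Menger
sponge are separate, and we do not treat them.

Since the remaining hypothesis can always be arranged by passing to a
subgroup, we obtain:

\begin{corollary}\label{subgroup}
Let $\Gamma$ be a hyperbolic Coxeter group whose boundary is connected
and has conformal dimension $Q>1$. Then the boundary of some parabolic
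subgroup has conformal dimension $Q$ and has the Combinatorial
$Q$-Loewner Property.
\end{corollary}

\subsection{Discussion of the proofs}

Consider two numbers attached to the scale $2^{-k}$. The first, $M_k$,
is the $p$-modulus of all curves of definite diameter. The second,
$\ell_k$, is the worst length needed to join two continua of definite
diameter, for a weight of unit mass. Once both sequences are bounded,
the CLP follows by rescaling. We compare them with the modulus $m_k$ of
the curves that are $2^{-j}$-dense in $\partial\Gamma$, by means of the
inequalities
\begin{equation}\label{two}
M_k\le C\,m_k+\tfrac13M_{k-N},
\qquad
\ell_k\le m_k^{-1/p}+\epsilon_j\,\ell_{k-j}.
\end{equation}
Here $N$ and $j$ are fixed, and $\epsilon_j$ is small when $j$ is large.

For the first one, split the curves into two families. Those within
$2^{-N}$ of a proper connected parabolic limit set have small modulus at
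the single scale $2^{-N}$, because that set has conformal dimension less
than $p$. By submultiplicativity they contribute at most
$\frac13M_{k-N}$ at every finer scale. Any other curve has a bounded
number of translates which link up into a nearly dense curve. We never
need to know how a curve moves between limit sets at scales below
$2^{-N}$, and this is why their intersections play no role.

For the second one, choose on each continuum a ball of radius about
$2^{-j}$ carrying little mass. A short nearly dense curve visits both
balls, and the two remaining gaps are closed by the definition of
$\ell_{k-j}$.

At the conformal dimension, moduli can neither all decay nor grow
exponentially. With (\ref{two}), the first fact bounds $m_k$ from below
and then $\ell_k$ from above. The second then bounds $m_k$, and hence
$M_k$, from above.

\subsection*{Relation with earlier work}

The first inequality in (\ref{two}) takes the place of Theorem 6.3 of
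\cite{BK} and its three lemmas. The second takes the place of the dyadic
construction in Proposition 2.9 and Lemma 8.2 there. Lemma 8.8 is no
longer needed. Proposition \ref{dichotomy} below replaces the convex
hulls and the uniform approximation of curves in Sections 5 and 6.

Several ideas are taken from \cite{BK}: linking and folding curves by
reflections, refining weights and curves from one scale to the next
(Proposition \ref{mult}), and building weights from an Ahlfors regular
metric on a limit set. The choice of balls of small mass is due to
M.~Bonk and B.~Kleiner \cite[Section 3]{BoK1}, and averaging over annuli
is classical \cite{HK}. Bounding a best constant by a contracting
recursion is a known device for Poincar\'e inequalities; see
\cite{EB,Mu}.

No statement of \cite{BK} is used below. Apart from standard facts about
hyperbolic groups, Coxeter groups and quasisymmetric maps, we quote one
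result, Theorem \ref{critical}, which expresses the conformal dimension
as a critical exponent. The original proof relies on it as well.

\subsection{Organization of the paper}

Section \ref{modulus} concerns modulus in general metric spaces, and
Section \ref{coxeter} contains the two uses of reflections. The
inequalities between scales are proved in Section \ref{scales} and
applied in Section \ref{clp}.

\subsection*{Notation and conventions}

Balls $B(z,r)$ and neighborhoods $N_r(Y)$ are open, and
$\overline B(z,r)=\{x: d(x,z)\le r\}$. We write $a\lesssim b$ if
$a\le Cb$ for a constant $C$ depending only on the space and the
exponents. Curves may be constant, and are identified with their images.
A connected finite union of curves is again a curve. We often use the
following form of the boundary bumping theorem:
\begin{itemize}
\item[$(*)$] if a continuum $E$ has diameter at least $r$ and $a\in E$,
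then $E\cap\overline B(a,r)$ contains a continuum of diameter at least
$r$, which can be taken to be a curve when $E$ is one.
\end{itemize}

\section{Combinatorial modulus}\label{modulus}

In this section $Z$ is a compact, path connected, doubling metric space
of diameter $1$.

\subsection{Definitions and first properties}

For each $k\ge0$ choose a maximal $2^{-k}$-separated subset of $Z$, and
let $G_k$ be the cover by the balls of radius $2^{-k}$ centered at its
points. These balls are the \emph{cells}; the center of a cell $v$ is
$z_v$. By doubling, a set of diameter at most $A2^{-k}$ meets a number
of cells bounded in terms of $A$, and $\#G_k\lesssim2^{\alpha k}$ for
some $\alpha$.

Let $p\ge1$. For a \emph{weight} $\rho:G_k\to[0,\infty)$ and a set
$X\subset Z$, put
$$L_\rho(X)=\sum_{v\cap X\ne\emptyset}\rho(v),\qquad
\|\rho\|_X^p=\sum_{v\cap X\ne\emptyset}\rho(v)^p,\qquad
\|\rho\|=\|\rho\|_Z.$$
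A weight is \emph{admissible} for a curve family $\cF$ if
$L_\rho(\gamma)\ge1$ for all $\gamma\in\cF$, and $\Mod_p(\cF,G_k)$ is
the infimum of $\|\rho\|^p$ over these weights. We write
$\Mod_p(E,F,G_k)$ when $\cF$ consists of the curves joining $E$ to $F$.

Modulus is monotone and subadditive in $\cF$. If $\cF\ne\emptyset$, then
$L_\rho$ takes finitely many values on $\cF$, so by homogeneity
$\Mod_p(\cF,G_k)^{-1/p}$ is the least $\lambda$ such that
\begin{equation}\label{dual}
\text{for every weight $\rho$, some $\gamma\in\cF$ satisfies }
L_\rho(\gamma)\le\lambda\|\rho\|.
\end{equation}
In particular $\Mod_p(\cF,G_k)\ge(\#G_k)^{1-p}$. Truncation at $1$ and
H\"older's inequality give, for $p<q$,
\begin{equation}\label{holder}
\Mod_q(\cF,G_k)\le\Mod_p(\cF,G_k)
\le(\#G_k)^{1-p/q}\Mod_q(\cF,G_k)^{p/q}.
\end{equation}

\begin{definition}[\cite{K,BK}]\label{defclp}
Let $p>1$. The space $Z$ has the \emph{Combinatorial $p$-Loewner
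Property} if there are increasing functions
$\phi,\psi:(0,\infty)\to(0,\infty)$, with $\psi(t)\to0$ as $t\to0$, for
which the following holds. If $E,F$ are disjoint continua,
$D=\min\{\diam E,\diam F\}\ge2^{-k}$ and $\Delta=\dist(E,F)/D$, then
$$\phi(1/\Delta)\le\Mod_p(E,F,G_k)\le\psi(1/\Delta).$$
\end{definition}

Call a map $f$ an \emph{$(A,t)$-similarity} if
$A^{-1}t\,d(x,y)\le d(fx,fy)\le At\,d(x,y)$ on its domain.

\begin{lemma}\label{transfer}
Let $f_1,\dots,f_n$ be $(A,2^{k-k'})$-similarities from subsets
$X_1,\dots,X_n$ of $Z$ into $Z$. Suppose that for each $\gamma\in\cF$
the set $\bigcup_if_i(\gamma\cap X_i)$ contains a curve of $\cF'$. Then
$$\Mod_p(\cF,G_k)\le C\Mod_p(\cF',G_{k'}),$$
where $C$ depends only on $A,n,p$ and $Z$.
\end{lemma}

\begin{proof}
Link $v\in G_k$ to $w\in G_{k'}$ if $w$ meets some $f_i(v\cap X_i)$.
By doubling, each cell on either side has boundedly many links. Given
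$\rho'$ admissible for $\cF'$, let $\rho(v)$ be the sum of $\rho'(w)$
over the cells $w$ linked to $v$. Then $\rho$ is admissible for $\cF$,
and $\|\rho\|^p\le C\|\rho'\|^p$.
\end{proof}

The same argument, applied to the identity map, shows that the CLP is
unaffected by rescaling the metric or by replacing the covers $G_k$ with
the $\kappa$-approximations of \cite{BK}.

\subsection{Conformal dimension}

The number $\Confdim(Y)$ is the infimum of the $q$ for which $Y$ carries
an Ahlfors $q$-regular metric quasi-Moebius equivalent to the given one.
For compact $Y$ such a metric is also quasisymmetrically equivalent to
it \cite{V}. Fix $d_0\in(0,\frac14]$, and let $\cF_0$ be the family of
curves of diameter at least $d_0$.

\begin{lemma}\label{thin}
Let $Y\subset Z$ be a non-degenerate continuum with $\Confdim(Y)<p$.
Then
$$\lim_{k\to\infty}
\Mod_p\big(\{\gamma\in\cF_0:\gamma\subset N_{2^{-k}}(Y)\},G_k\big)=0.$$
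\end{lemma}

\begin{proof}
Let $\theta$ be an Ahlfors $q$-regular metric on $Y$, with $q<p$ and
measure $\mu$, which is quasisymmetric to $d$. Put $r=2^{-k}\le d_0/4$.
For $v\in G_k$ let $Y_v=Y\cap B(z_v,2r)$, and let $\rho(v)$ be the
$\theta$-diameter of $Y_v$ (zero if $Y_v$ is empty).

Let $\gamma\subset N_r(Y)$ be a curve containing two points at distance
at least $d_0$. They are joined by a chain of distinct cells in which
consecutive cells share a point of $\gamma$. The corresponding sets
$Y_v$ also form a chain, joining two points of $Y$ at distance at least
$d_0/2$. By compactness, $L_\rho(\gamma)\ge c$ for some $c>0$
independent of $k$ and $\gamma$.

Now let $y\in Y_v$. If $y'\in Y$ and $d(y,y')\ge r$, quasisymmetry gives
$\rho(v)\le C\theta(y,y')$, with $C$ depending only on $\theta$. So the
$\theta$-ball of radius $\rho(v)/C$ about $y$ lies in $B(z_v,3r)$. These
last balls have bounded overlap, so
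$$\sum_v\rho(v)^q\le C'\sum_v\mu\big(Y\cap B(z_v,3r)\big)\le C''\mu(Y).$$
Since $\max\rho\to0$ as $k\to\infty$ and $p>q$, we get
$\|\rho/c\|\to0$.
\end{proof}

One says that $Z$ is \emph{approximately self-similar} if the balls
$B(z,r)$, $0<r\le1$, with the metrics $d/r$, are uniformly bi-Lipschitz
to open subsets of $Z$. The next theorem is due to M.~Carrasco Piaggio
and, in unpublished work, to S.~Keith and B.~Kleiner.

\begin{theorem}[\cite{Car}]\label{critical}
If $Z$ is also locally connected and approximately self-similar, and
$d_0$ is small enough, then $\Confdim(Z)$ equals
$$Q_M:=\inf\{p\ge1:\Mod_p(\cF_0,G_k)\to0\text{ as }k\to\infty\}.$$
\end{theorem}

\section{Hyperbolic Coxeter groups}\label{coxeter}

\subsection{Definitions and first properties}

From now on $\Gamma$ is a hyperbolic Coxeter group with non-empty
connected boundary $Z$. We give $Z$ a visual metric $d$ of diameter $1$,
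coming from any geometric action of $\Gamma$ on a proper geodesic space.

We recall some standard facts \cite{BH,KB,MT}. The space $Z$ is
doubling, and each element of $\Gamma$ acts on it as a bi-Lipschitz map.
It is locally connected and path connected (see \cite{BoK2}). A subgroup
with infinite limit set acts minimally on that set. Finally, there is
$A\ge1$ such that for all $z\in Z$ and $0<R\le1$, some $g\in\Gamma$
satisfies
\begin{equation}\label{expand}
\frac1A\le
\frac{d(gx,gy)}{d(x,y)}\cdot
\frac{\max\{R,d(x,z)\}\max\{R,d(y,z)\}}{R}
\le A
\end{equation}
for all $x\ne y$. Indeed, let $o$ be the base point and $a$ the visual
parameter. Take $w$ on a ray $[o,z)$ with $a^{-|w|}=R$, and $g$ moving
$w$ to within bounded distance of $o$. Then
$$(gx|gy)_o=(x|y)_o+|w|-(x|w)_o-(y|w)_o+O(1),$$
and $a^{-(x|w)_o}$ is comparable to $\max\{R,d(x,z)\}$. In particular
$Z$ is approximately self-similar.

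Below, geodesics are taken in the Cayley graph of $(\Gamma,S)$. The edge
$(g,gs)$ has \emph{type} $s$, and it is flipped by the
\emph{reflection} $\sigma=gsg^{-1}$. The edges flipped by $\sigma$ form
its \emph{wall}. Removing the wall leaves two \emph{half-spaces} $H$ and
$H'=\sigma H$, and a geodesic crosses each wall at most once \cite{D}.
The limit sets $\partial H$ and $\partial H'$ are closed and cover $Z$.
Moreover
\begin{equation}\label{fixed}
\sigma\text{ fixes every point of }\partial H\cap\partial H'.
\end{equation}
To see this, approach such a point from $H$ and from $H'$. The geodesics
between the two sequences contain edges of the wall, and these edges
converge to the same point.

\subsection{Folding}

\begin{lemma}\label{separate}
For each $c>0$ there are $\eta>0$ and a finite list of half-spaces such
that, whenever $d(u,u')\ge c$, some $H$ in the list satisfies
$B(u,\eta)\subset\partial H$ and $B(u',\eta)\cap\partial H=\emptyset$.
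\end{lemma}

\begin{proof}
Let $(g_n)_{n\in\mathbb Z}$ be a geodesic from $u'$ to $u$. It crosses
infinitely many walls. Suppose that the reflection $\sigma$ flipping
$(g_m,g_{m+1})$ fixes $u$. Then the rays $(g_n)_{n\ge m}$ and
$(\sigma g_n)_{n\ge m}$ have adjacent origins and the same endpoint. So
for all $n\ge m$ the word length of $g_n^{-1}\sigma g_n$ is at most a
constant depending only on $(\Gamma,S)$. Hence only finitely many of
these reflections fix $u$, and the same holds for $u'$.

By (\ref{fixed}), some wall therefore has sides $H,H'$ with
$u\notin\partial H'$ and $u'\notin\partial H$. This is an open condition
on $(u,u')$, and $Z\setminus\partial H'\subset\partial H$. The lemma
follows by compactness of $\{(u,u'):d(u,u')\ge c\}$.
\end{proof}

The next lemma lets us magnify a ball, work in the whole of $Z$, and
bring curves back to a comparable ball.

\begin{lemma}\label{chart}
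There is $\Lambda\ge4$ such that for all $z\in Z$ and $0<r\le1$ there
are continuous maps
$$g:B(z,4r)\to Z,\qquad f:Z\to B(z,\Lambda r),\qquad
f\circ g=\mathrm{id},$$
where $g$ is a $(\Lambda,1/r)$-similarity, and $Z$ is the union of two
sets on each of which $f$ is a $(\Lambda,r)$-similarity.
\end{lemma}

\begin{proof}
Take $\eta$ from Lemma \ref{separate} with $c=1/A$. Fix
$K>\max\{4,4A/\eta\}$ and put $R=Kr$. If $KR>\frac12$, identity maps
will do. Otherwise choose $y$ with $d(y,z)\ge KR$, and let $g$ be as in
(\ref{expand}). That estimate gives $d(gz,gy)\ge1/A$, as well as
\begin{align*}
d(gx,gz)&\le4A/K<\eta&&\text{for }x\in B(z,4r),\\
d(gx,gy)&\le2A/K<\eta&&\text{for }x\notin B(z,KR).
\end{align*}
So some half-space $H$ in the finite list satisfies
$$B(z,4r)\subset g^{-1}\partial H\subset B(z,KR).$$
On $B(z,KR)$ the map $g$ is an $(AK^2,1/R)$-similarity. Let $\sigma$ be
the reflection in the wall of $H$. Put $f=g^{-1}$ on $\partial H$ and
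$f=g^{-1}\sigma$ on $\partial H'$. This map is well defined and
continuous by (\ref{fixed}). Since $\sigma$ ranges over a finite set,
its bi-Lipschitz constant is bounded.
\end{proof}

We now fix $d_0\le1/\Lambda$, small enough for Theorem \ref{critical}.

\subsection{Translates of a curve}

For a collection $\cL$ of subsets of $Z$ and $\delta>0$, let
$$\cF_\delta(\cL)=\{\gamma\in\cF_0:
\gamma\not\subset N_\delta(Y)\text{ for every }Y\in\cL\}.$$
Let $\cD_j$ be the family of curves meeting every ball of radius
$2^{-j}$. It is non-empty because $Z$ is compact and path connected.

\begin{proposition}\label{dichotomy}
There is a finite collection $\cL_0$ of proper connected parabolic limit
sets with the following property. For all $\delta>0$ and $j\ge0$ there
is a finite set $T\subset\Gamma$ such that $T\gamma=\bigcup_{g\in T}g\gamma$
contains a curve of $\cD_j$ for each $\gamma\in\cF_\delta(\cL_0)$.
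Consequently, for all $k$,
$$\Mod_p(\cF_\delta(\cL_0),G_k)\le C(p,\delta,j)\Mod_p(\cD_j,G_k).$$
\end{proposition}

\begin{proof}
The last assertion follows from the first by Lemma \ref{transfer}.
Choose a finite set $X\subset\Gamma$ meeting every geodesic line whose
ends are at distance at least $d_0$. Let $\cL_0$ consist of those sets
$x\,\partial\Gamma_I$, with $x\in X$ and $I\subset S$, which are
non-empty, proper and connected.

Suppose that the statement fails for some $\delta$ and $j$. For each $n$
pick $\gamma_n\in\cF_\delta(\cL_0)$ for which the ball of radius $n$ in
$\Gamma$ does not serve as $T$. After extraction, there is $x\in X$ such
that each $\beta_n=x^{-1}\gamma_n$ contains both ends of a geodesic line
through $e$, and $\beta_n$ converges in the Hausdorff metric to a
non-degenerate continuum $K$. Call a geodesic ray from $e$ to a point of
$\beta_n$ an \emph{$n$-ray}.

\smallskip
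\emph{First step: if $(g,gs)$ is an edge of an $n$-ray, then
$g^{-1}\beta_n$ meets $(gs)^{-1}\beta_n$.}
Let $H\ni e$ and $H'$ be the sides of the wall of this edge. The ray
ends in $\partial H'$. One half of the line through $e$ does not cross
the wall, so it ends in $\partial H$. Thus the connected set $\beta_n$
meets both $\partial H$ and $\partial H'$, and so contains a point $y$
of their intersection. By (\ref{fixed}) we have $gsg^{-1}y=y$, that is,
$(gs)^{-1}y=g^{-1}y$.

\smallskip
\emph{Second step: the choice of $I$.}
For $s\in S$, let $t_n(s)\le\infty$ be the least $i$ such that the
$i$-th edge of some $n$-ray has type $s$. After a further extraction,
each sequence $t_n(s)$ is either a finite constant or tends to infinity.
Let $I$ be the set of generators of the first kind, and $t$ the largest
of the constants. Every point of $K$ is the end of a limit of $n$-rays,
and all edges of such a limit have their types in $I$. Hence
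$K\subset\partial\Gamma_I$.

Take $n$ so large that $t_n(s)>t$ for all $s\notin I$. Given $s\in I$,
choose an $n$-ray $e=g_0,g_1,\dots$ with $g_{i+1}=g_is$ for some $i<t$.
By the first step, consecutive terms of the sequence
$$\beta_n,\ g_1^{-1}\beta_n,\ \dots,\ g_i^{-1}\beta_n,\
sg_i^{-1}\beta_n,\ \dots,\ sg_1^{-1}\beta_n,\ s\beta_n$$
intersect. The group elements involved lie in $\Gamma_I$ and have length
at most $t$. Concatenating translates of these chains, we find for each
$h\in\Gamma_I$ a finite set $T_h\subset\Gamma_I$, independent of $n$,
such that
\begin{equation}\label{linked}
\beta_n\text{ and }h\beta_n\text{ lie in one component of }T_h\beta_n.
\end{equation}

\smallskip
\emph{Last step.}
Hausdorff limits of continua are connected, so (\ref{linked}) shows that
$K$ and $hK$ lie in one component of $\partial\Gamma_I$. By minimality,
$\Gamma_IK$ is dense in $\partial\Gamma_I$. Therefore $\partial\Gamma_I$
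is connected.

If $\partial\Gamma_I\ne Z$, then $x\,\partial\Gamma_I\in\cL_0$. As
$\gamma_n\to xK\subset x\,\partial\Gamma_I$, this contradicts
$\gamma_n\in\cF_\delta(\cL_0)$.

If $\partial\Gamma_I=Z$, choose $h_1,\dots,h_m\in\Gamma_I$ such that
$\bigcup h_iK$ meets every ball of radius $2^{-j-1}$. By (\ref{linked}),
for large $n$ the component of $\beta_n$ in $\bigcup T_{h_i}\beta_n$ is
a curve of $\cD_j$. The set $\bigcup T_{h_i}x^{-1}$ is finite and
independent of $n$, which contradicts the choice of $\gamma_n$.
\end{proof}

\section{Combinatorial modulus and Coxeter groups}\label{scales}

Fix $p>1$. For $0<s\le1$ define
$$M_k=\Mod_p(\cF_0,G_k),\qquad
\ell_k(s)=\sup_{E,F}\Mod_p(E,F,G_k)^{-1/p},$$
where $E$ and $F$ range over continua of diameter at least $s$, not
necessarily disjoint. Write $\ell_k=\ell_k(d_0)$. These numbers are
finite, and $\ell_k(s)$ is non-increasing in $s$.

\subsection{Rescaling}

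\begin{lemma}\label{local}
Let $z\in Z$, $0\le j\le k$ and $r=2^{-j}$.
\begin{enumerate}
\item There is a weight $\tau$ on $G_k$, with
$\|\tau\|^p\lesssim M_{k-j}$, which is admissible for the curves of
diameter at least $r$ contained in $B(z,4r)$.
\item Let $0<s\le1$, and let $E,F$ be continua of diameter at least $sr$
which meet $B(z,3r)$. For every weight $\rho$ on $G_k$ there is a curve
$\gamma$ joining $E$ to $F$ with
$$L_\rho(\gamma)\lesssim\ell_{k-j}(s/\Lambda)\,\|\rho\|_{B(z,\Lambda r)}.$$
For $s=1$ the right side is at most
$\ell_{k-j}\|\rho\|_{B(z,\Lambda r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $g$ and $f$ from Lemma \ref{chart}. The map $g$ sends the curves in
(1) into $\cF_0$, so (1) follows from Lemma \ref{transfer}.

In (2) we may assume by $(*)$ that $E,F\subset B(z,4r)$. Then $gE$ and
$gF$ have diameter at least $s/\Lambda$. Let $\cF'$ be the family of
curves in $B(z,\Lambda r)$ joining $E$ to $F$. The map $f$ sends each
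curve joining $gE$ to $gF$ into $\cF'$, so Lemma \ref{transfer} gives
$$\ell_{k-j}(s/\Lambda)^{-p}\le\Mod_p(gE,gF,G_{k-j})
\lesssim\Mod_p(\cF',G_k).$$
Now apply (\ref{dual}) to $\cF'$, after setting $\rho$ to zero on the
cells which miss $B(z,\Lambda r)$.
\end{proof}

\subsection{Multiplicativity}

\begin{proposition}\label{mult}
There is a constant $C_0$ such that for all $k,n\ge0$:
\begin{enumerate}
\item if all curves of $\cF$ have diameter at least $2^{-k}$, then
$$\Mod_p(\cF,G_{k+n})\le C_0\,M_n\Mod_p(\cF,G_k);$$
\item if $E,F$ are continua of diameter at least $2^{-k}$, then
$$\Mod_p(E,F,G_k)\le C_0\,\ell_n^{\,p}\Mod_p(E,F,G_{k+n}).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r=2^{-k}$.

(1) For $v\in G_k$, let $\tau_v$ be the weight on $G_{k+n}$ given by
Lemma \ref{local}(1) for $B(z_v,4r)$, set to zero on the cells which
miss this ball. By $(*)$, $L_{\tau_v}(\gamma)\ge1$ whenever
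$\gamma\in\cF$ meets $v$. So if $\rho$ is admissible for $\cF$ on $G_k$,
then $\sum_v\rho(v)\tau_v$ is admissible on $G_{k+n}$. The supports of
the $\tau_v$ have bounded overlap, hence
$\|\sum_v\rho(v)\tau_v\|^p\lesssim M_n\|\rho\|^p$.

(2) Given a weight $\rho$ on $G_{k+n}$, put
$\hat\rho(v)=\|\rho\|_{B(z_v,\Lambda r)}$ for $v\in G_k$. Then
$\|\hat\rho\|\lesssim\|\rho\|$. Applying (\ref{dual}) to $\hat\rho$, we
find a chain of distinct cells $v_1,\dots,v_m$ of $G_k$, with $v_1$
meeting $E$ and $v_m$ meeting $F$, such that
$$\sum_i\hat\rho(v_i)\lesssim\Mod_p(E,F,G_k)^{-1/p}\|\rho\|.$$
For $i<m$ let $K_i\subset\overline B(z_{v_{i+1}},r)$ be a continuum of
diameter at least $r$, and let $K_m=F$.

We construct curves $\gamma_1,\dots,\gamma_m$ in turn, with $\gamma_i$
joining the continuum $E\cup\gamma_1\cup\dots\cup\gamma_{i-1}$ to $K_i$.
Both of these continua meet $B(z_{v_i},3r)$ and have diameter at least
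$r$. So Lemma \ref{local}(2) provides $\gamma_i$ with
$L_\rho(\gamma_i)\lesssim\ell_n\hat\rho(v_i)$. Each $\gamma_i$ starts on
$E$ or on an earlier curve. Hence $\bigcup\gamma_i$ contains a curve
$\gamma$ from $E$ to $F$, and
$$L_\rho(\gamma)\lesssim\ell_n\Mod_p(E,F,G_k)^{-1/p}\|\rho\|.$$
By (\ref{dual}) this proves (2).
\end{proof}

\subsection{From dense curves to continua}

\begin{proposition}\label{step}
There is a constant $C_1$ such that, for $2\le j\le k$ and
$2^{-j}\le s\le1$,
$$\ell_k(s)\le\Mod_p(\cD_j,G_k)^{-1/p}
+C_1\,(2^{-j}/s)^{1/p}\,\ell_{k-j}.$$
\end{proposition}

\begin{proof}
Put $r=2^{-j}$. Let $E,F$ be continua of diameter at least $s$, and let
$\rho$ be a weight on $G_k$. The distance from a suitable point of $E$
takes all values in $[0,s]$ on $E$. So $E$ contains at least
$s/((2\Lambda+2)r)$ points at mutual distances at least $(2\Lambda+2)r$.
No cell meets two of the balls of radius $\Lambda r$ about these points.
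Therefore one of the points, $x$, satisfies
$$\|\rho\|_{B(x,\Lambda r)}\lesssim(r/s)^{1/p}\|\rho\|.$$
Choose $y\in F$ in the same way.

By (\ref{dual}) there is $\gamma\in\cD_j$ with
$L_\rho(\gamma)\le\Mod_p(\cD_j,G_k)^{-1/p}\|\rho\|$. It meets $B(x,r)$
and $B(y,r)$, and its diameter is at least $1-2r\ge r$. Lemma
\ref{local}(2), applied at $x$ and at $y$, joins $\gamma$ to $E$ and to
$F$ by curves of $\rho$-length $\lesssim\ell_{k-j}(r/s)^{1/p}\|\rho\|$.
The union of the three curves contains a curve from $E$ to $F$, and we
conclude by (\ref{dual}).
\end{proof}

\section{The Combinatorial Loewner Property for Coxeter groups}\label{clp}

\subsection{A sufficient condition for the CLP}

\begin{theorem}\label{criterion}
Let $p>1$, and let $\cL$ be a finite collection of non-degenerate
continua in $Z$, each of conformal dimension less than $p$. Assume that:
\begin{itemize}
\item[(a)] for all small $\delta>0$ and all $j$, there is $C$ with
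$$\Mod_p(\cF_\delta(\cL),G_k)\le C\Mod_p(\cD_j,G_k)\quad\text{for all }k;$$
\item[(b)] $\limsup M_k^{1/k}\ge1$;
\item[(c)] $\liminf\Mod_p(E_0,F_0,G_k)^{1/k}\le1$ for some
non-degenerate continua $E_0,F_0$.
\end{itemize}
Then $M_k$ is bounded, and $Z$ has the Combinatorial $p$-Loewner
Property.
\end{theorem}

\begin{proof}
By Lemma \ref{thin} we can fix $N$ so large that $\delta=2^{-N}$ is at
most $d_0$, that (a) applies to it, and that the family
$\cG=\cF_\delta(\cL)$ satisfies
$$C_0\Mod_p(\cF_0\setminus\cG,G_N)\le\tfrac13.$$
Proposition \ref{mult}(1), applied to $\cF_0\setminus\cG$, then gives
\begin{equation}\label{split}
M_k\le\Mod_p(\cG,G_k)+\tfrac13M_{k-N}\qquad(k\ge N).
\end{equation}

\smallskip
\emph{First step: $\ell_k(s)$ is bounded in $k$, for each $s$.}
Suppose that $C_0\Mod_p(\cG,G_n)\le\frac13$ for some $n\ge N$. Then
(\ref{split}) and Proposition \ref{mult}(1) give
$$M_k\le\tfrac13(M_{k-n}+M_{k-N})\qquad(k\ge n).$$
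By induction $M_k=O((2/3)^{k/n})$, contrary to (b). So
$\Mod_p(\cG,G_n)>1/(3C_0)$ for all $n\ge N$, and (a) yields
$$\inf_k\Mod_p(\cD_j,G_k)>0\quad\text{for every }j.$$
Proposition \ref{step}, with $s=d_0$ and a large fixed $j$, now reads
$\ell_k\le C+\frac12\ell_{k-j}$. Thus $\ell_k$ is bounded. The same
proposition then bounds $\ell_k(s)$ for any fixed $s$.

\smallskip
\emph{Second step: $M_k$ is bounded.}
Suppose that $C_0\ell_n^{\,p}\le\frac12$ for some $n\ge1$. By
Proposition \ref{mult}(2),
$$\Mod_p(E_0,F_0,G_{k+n})\ge2\Mod_p(E_0,F_0,G_k)>0$$
for all large $k$, contrary to (c). So $c=\inf_{n\ge1}\ell_n$ is
positive. Take $s=d_0$ in Proposition \ref{step}. By the first step, we
can fix $j$ so large that the last term there is at most $c/2$ for all
$k\ge j$. Then $\Mod_p(\cD_j,G_k)\le(2/c)^p$ for $k\ge j$. By (a) the
sequence $\Mod_p(\cG,G_k)$ is bounded, and by (\ref{split}) so is $M_k$.

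\smallskip
It remains to rescale. Let $E,F,D,\Delta,k$ be as in Definition
\ref{defclp}, with $D=\diam E$, and let $t\ge1$. We show that
$\Mod_p(E,F,G_k)$ is bounded below in terms of $t$ when $\Delta\le t$,
is bounded above in terms of $t$ when $\Delta\ge1/t$, and tends to $0$
uniformly as $\Delta\to\infty$. These three statements give $\phi$ and
$\psi$.

\smallskip
\emph{The lower bound.}
Let $\Delta\le t$, and let $r=2^{-j}$ be the least power of $2$ with
$r\ge\min\{1,tD\}$. Then $0\le j\le k$, $\dist(E,F)\le r$ and
$D\ge r/(2t)$. By Lemma \ref{local}(2) and (\ref{dual}),
$$\Mod_p(E,F,G_k)^{-1/p}\lesssim\sup_n\ell_n\big(1/(2t\Lambda)\big)<\infty.$$

\smallskip
\emph{The upper bounds.}
Let $\Delta\ge1/t$, and let $r$ be the greatest power of $2$ with
$r\le\dist(E,F)$, so that $D\le2tr$. If $r<2^{-k}$, the number of cells
meeting $E$ is bounded in terms of $t$, and their indicator function is
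admissible. Otherwise cover $E$ by balls $B(z_i,r)$, whose number is
bounded in terms of $t$. By $(*)$, every curve from $E$ to $F$ has a
subcurve of diameter at least $r$ in some $B(z_i,4r)$. Lemma
\ref{local}(1) and the second step then bound the modulus.

Finally, for a power of two $r\ge2^{-k}$ and an integer $n\ge1$, we
claim that
\begin{equation}\label{annuli}
\Mod_p\big(\overline B(z,r),Z\setminus B(z,2^nr),G_k\big)\lesssim n^{1-p}.
\end{equation}
We may assume $2^nr\le1$. For $0\le i<n$, each curve in question has a
subcurve of diameter at least $2^ir$ in the annulus
$\{2^ir\le d(z,\cdot)\le2^{i+1}r\}$. Lemma \ref{local}(1) thus gives an
admissible weight $\tau_i$ of bounded norm, supported on the cells
meeting this annulus. A cell meets at most three of the annuli, so the
weight $\frac1n\sum\tau_i$ proves (\ref{annuli}). Taking $z\in E$ and
$D\le r<2D$, we obtain $\Mod_p(E,F,G_k)\lesssim(\log\Delta)^{1-p}$ for
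$\Delta\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{criterion} with $p=Q$ and $\cL=\cL_0$. Condition (a)
is Proposition \ref{dichotomy}. By Theorem \ref{critical}, $Q=Q_M$.

If $M_k$ decayed exponentially, then (\ref{holder}) and
$\#G_k\lesssim2^{\alpha k}$ would give $\Mod_q(\cF_0,G_k)\to0$ for some
$q\in(1,Q)$. This contradicts the definition of $Q_M$, so (b) holds.

For $q>Q$ we have $\Mod_q(\cF_0,G_k)\to0$, so (\ref{holder}) gives
$M_k=O(2^{\alpha k(1-Q/q)})$. Letting $q$ decrease to $Q$, we get
$\limsup M_k^{1/k}\le1$. Hence (c) holds for any two non-degenerate
continua at distance at least $d_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{subgroup}]
Choose $I\subset S$ minimal such that $\partial\Gamma_I$ is connected
and has conformal dimension $Q$. The subgroup $\Gamma_I$ is convex in
the Cayley graph \cite{D}. So it is a hyperbolic Coxeter group, and its
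boundary is quasi-Moebius equivalent to its limit set. Each of its
proper connected parabolic limit sets is a translate of some
$\partial\Gamma_J$ with $J\subsetneq I$. Conformal dimension does not
increase on passing to a non-degenerate subcontinuum
\cite[Chapter 2]{MT}, so $\Confdim(\partial\Gamma_J)<Q$ by minimality.
Theorem \ref{main} applies to $\Gamma_I$.
\end{proof}

\subsection{The general form of the Bourdon--Kleiner criterion}

Let $\cP$ be the collection of all proper connected parabolic limit
sets. Fix $\delta_0>0$. Following \cite{BK}, put
$\cF^g=\cF_{\delta_0}(\cP)$, and let $Q_m$ be the supremum of the
$p\ge1$ with $\Mod_p(\cF^g,G_k)\to\infty$ (or $1$ if there are none).
The next statement contains \cite[Theorem 8.6]{BK}, where $\cL$ is also
required to be $\Gamma$-invariant with totally disconnected or empty
pairwise intersections.

\begin{corollary}\label{general}
Let $\cL\subset\cP$, and let $p>1$ satisfy $Q_m\le p\le Q_M$ and
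$p>\Confdim(Y)$ for all $Y\in\cL$. Suppose that for each small
$\delta>0$ there is $C$ with
$$\Mod_p(\cF_\delta(\cL),G_k)\le C\Mod_p(\cF^g,G_k)\quad\text{for all }k.$$
Then $Z$ has the Combinatorial $p$-Loewner Property, and $p=Q_M$.
\end{corollary}

\begin{proof}
Since the subgroups $\Gamma_I$ are convex, a parabolic limit set of
diameter at least $d_0/2$ comes from a coset $x\Gamma_I$ meeting a fixed
ball of $\Gamma$. So there are finitely many such sets. The smaller ones
do not affect $\cF_\delta(\cL)$ for $\delta\le d_0/4$, and we may assume
that $\cL$ is finite.

Condition (a) follows from Proposition \ref{dichotomy}, because
$\cF^g\subset\cF_{\delta_0}(\cL_0)$. Condition (b) follows from
$1<p\le Q_M$, as above. A proper limit set of a subgroup is closed and
nowhere dense. So we can choose non-degenerate continua $E_0,F_0$ at
distance at least $d_0$, with $E_0$ disjoint from all members of $\cL$.
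For small $\delta$, the curves joining them lie in $\cF_\delta(\cL)$. If
(c) failed, $\Mod_p(\cF^g,G_k)$ would therefore grow exponentially. By
(\ref{holder}) we would have $\Mod_q(\cF^g,G_k)\to\infty$ for some
$q>p$, contrary to $Q_m\le p$. Thus Theorem \ref{criterion} applies.

To see that $Q_M\le p$, let $q>p$ and $\epsilon>0$. Take a weight $\rho$
on $G_k$ admissible for $\cF_0$, with $\|\rho\|^p\le2\sup_nM_n$. It
exceeds $\epsilon$ on $O(\epsilon^{-p})$ cells. By (\ref{annuli}) and
(\ref{holder}), the curves of $\cF_0$ meeting these cells have
$q$-modulus $O(\epsilon^{-p}k^{1-p})$. The other curves have $q$-modulus
$O(\epsilon^{q-p})$, as one sees by setting $\rho$ to zero on those
cells. Letting $k\to\infty$ and then $\epsilon\to0$, we get
$\Mod_q(\cF_0,G_k)\to0$.
\end{proof}

\subsection*{Remarks and questions}

1) Theorem \ref{critical} serves only to translate the hypothesis of
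Theorem \ref{main} into a statement about $Q_M$. It is not used in
Theorem \ref{criterion} or Corollary \ref{general}.

\medskip

2) Is the hypothesis of Theorem \ref{main} necessary? That is, can a
Coxeter group boundary with the CLP contain a proper connected parabolic
limit set of full conformal dimension?

\end{document}
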